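# Rubin's criterion for interacting urns: Launay's conjecture and an iterated-logarithm threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubin's theorem says that a two-colour urn with weights $W$ is eventually monopolised by one colour if $\sum 1/W(n)<\infty$. Launay conjectured in 2012 that this remains true when $d\ge2$ balls are drawn at a time. We disprove the conjecture for every $d\ge 2$, and find the regularity threshold up to a constant factor. The conjecture holds if $|W(n+1)/W(n)-1|\le c\sqrt{\log\log n/n}$ with $c$ small, and fails with $c$ large, even for $W(n)\asymp n^2$. No growth condition can replace regularity. We also disprove Qin's conjecture that monotone strong reinforcement forces monopoly in interacting urns when the interaction parameter exceeds $1/2$. We prove that conjecture, for any number of urns, for regular weights growing faster than some power $n^{1+\varepsilon}$.

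## 1. Introduction

Fix $d\ge2$, $p\in[0,1]$ and weights $W:\{0,1,\dots\}\to(0,\infty)$. Put
$$q(b,r)=\frac{W(b)}{W(b)+W(r)}.$$
In Launay's interacting urn model [L1], urn $i\in\{1,\dots,d\}$ contains $B^i_t$ black and $R^i_t$ red balls at time $t$. Let $B_t=\sum_iB^i_t$ and $R_t=\sum_iR^i_t$. In each round, every urn independently receives one ball. The ball added to urn $i$ is black with probability
$$p\,q(B_t,R_t)+(1-p)\,q(B^i_t,R^i_t).$$
For $p=1$ this is the *urn with simultaneous drawing*: given the past, $B_{t+1}-B_t$ is binomial with parameters $d$ and $q(B_t,R_t)$.

The initial composition is arbitrary unless specified. *Monopoly* is the event $\mathcal M$ that one colour is added only finitely often. We call $W$ *strong* if $\sum 1/W(n)<\infty$.

### Previous results

For a single urn with one draw per round, Rubin's exponential embedding shows that monopoly is almost sure for every strong $W$, however irregular [D].

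**Launay's conjecture** [L2, Conjecture 2.2]. If $p=1$ and $W$ is strong, then $\mathbb P(\mathcal M)=1$.

Launay proved this for non-decreasing $W$. Schapira [S] obtained the same conclusion for non-decreasing $W$ and any bounded sequence of batch sizes. The best result without monotonicity is due to Qin [Q]. It requires the total variation of $(1/W(k))_{k\ge n}$ to be $O(1/W(n))$, or suitably small compared with $(\sum_{k\ge n}W(k)^{-2})^{1/2}$. In particular, it covers strong weights with
$$\sum_n|W(n+1)/W(n)-1|^2<\infty. \tag{1.1}$$

For general $p$, Launay [L1] showed that exponential weights give almost sure monopoly exactly when $p\ge1/2$. For two urns with $W(n)=n^\alpha$, $\alpha>1$, or with superlinear polynomial weights, Qin [Q] showed that monopoly is almost sure for $p\ge1/2$ but not for small $p$.

**Qin's conjecture** [Q, Section 7]. For a large class of weights, say all non-decreasing strong ones, $\mathbb P(\mathcal M)=1$ whenever $p>1/2$.

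These conjectures are two of the three open problems in [Q]. The remaining one, on the critical parameter for two urns with power weights, was settled by Xia [X].

### New results

Define the *roughness* of $W$ by
$$\mathfrak r(W)=\limsup_{n\to\infty}\sqrt{\frac n{\log\log n}}\;\Big|\frac{W(n+1)}{W(n)}-1\Big| .$$

**Theorem 1.** *Let $p=1$ and $d\ge2$.*

*(a) If $W$ is strong and $\mathfrak r(W)<1/(15d)$, then $\mathbb P(\mathcal M)=1$.*

*(b) For every $\alpha>1$ there is a sequence $W(n)\asymp n^\alpha$ with $\mathfrak r(W)<\infty$ such that, from every initial composition,*
$$\mathbb P\Big(B_t-R_t=O\big(\sqrt{t\log\log t}\,\big)\Big)>0 .$$

Thus Launay's conjecture is false, and both colours can even have limiting proportion $1/2$. Part (b) also shows that the exponent $2$ in (1.1) cannot be increased. Both behaviours occur in the explicit family (2.1) below, according to the size of the constant $K$.

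Faster growth does not rescue the conjecture.

**Theorem 2.** *Let $p=1$, $d\ge2$ and $B_0=R_0=0$, as in [L2]. For every sequence $G$ and every $\varepsilon\in(0,1)$, there is $W\ge G$ with $\mathbb P(\mathcal M)\le\varepsilon$.*

For $0<p<1$, even monotonicity is insufficient.

**Theorem 3.** *Let $0<p<1$ and $d\ge2$. There is $\Lambda=\Lambda(p,d)$ with the following property. Suppose that $W$ is constant on each interval $[N_j,N_{j+1})$, where $N_1<N_2<\cdots$ and $N_{j+1}\ge\Lambda N_j$ for all large $j$. Then, with positive probability, $\max_i|B^i_t-R^i_t|=O(t^{2/3})$.*

The values of $W$ on these intervals are arbitrary. So for each $p\in(0,1)$ there is a non-decreasing $W(n)\asymp n^2$ with $\mathbb P(\mathcal M)<1$. Taking $N_{j+1}/N_j\to\infty$ gives a single non-decreasing $W$, growing as fast as we like, that works for all $p\in(0,1)$ and all $d\ge 2$.

Qin's prediction is nevertheless correct for regular weights.

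**Theorem 4.** *Let $d\ge2$, and let $W$ be non-decreasing with*
$$n\big(W(n+1)/W(n)-1\big)\longrightarrow\alpha\in(1,\infty]. \tag{1.2}$$
*Then $\mathbb P(\mathcal M)=1$ for every $p>1/2$, and also for $p=1/2$ if $\alpha<\infty$. If $\alpha=\infty$, then $\mathbb P(\mathcal M)<1$ for every $p<1/2$.*

In particular, the critical parameter is exactly $1/2$ for $n^{\log n}$, for $\exp(n^\kappa)$ with any $\kappa>0$, and for $n!$.

We write $\Delta Y_t=Y_{t+1}-Y_t$, and $\mathbb E_t$ for conditional expectation given the process up to time $t$. We use the conditional Borel–Cantelli lemma in the following form [F].

**(BC)** If $(Y_t)$ is adapted, non-negative and bounded, then almost surely $\sum_{k<t}Y_{k+1}$ and $\sum_{k<t}\mathbb E_kY_{k+1}$ either both converge or have ratio tending to $1$.

## 2. Proof of Theorem 1(b)

### 2.1. The weights

We shall choose a large constant $A$, and then a large constant $K$. For $x\ge16$ set
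$$L(x)=K^2\log\log x,\qquad \omega(x)=\sqrt{L(x)/x},\qquad \varphi(x)=\int_{16}^x\omega(y)\,dy,$$
$$V(x)=x^\alpha e^{\sin(A\log x)},\qquad a(x)=\tfrac12\max\{\cos(A\log x),0\},$$
and define
$$W(x)=\frac{V(x)}{1+a(x)\cos\varphi(x)} . \tag{2.1}$$
Put $W(n)=1$ for $n<16$. Then $W(n)\asymp n^\alpha$. Moreover $|(\log W)'|\le\omega+O(1/x)$ almost everywhere, so $\mathfrak r(W)\le K$.

The idea is as follows. The gap between the colours tends to widen while $V$ increases and to shrink while $V$ decreases. When $d\ge2$, the fast oscillation $\cos\varphi$ creates an effective periodic potential for the gap, which slows its response. We switch the oscillation on only while $V$ increases. For large $A$, shrinking then wins over a full cycle.

The proof uses the perturbed test function method [K], together with the classical formula for diffusion in a tilted periodic potential (see [R]).

### 2.2. One round

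For $a\in[0,1/2]$, define a smooth $2\pi$-periodic function $g_a$ by
$$g_a(y+a\sin y)=1+a\cos y .$$
Writing $\langle\cdot\rangle$ for the average over a period, we have
$$\tfrac12\le g_a\le\tfrac32,\qquad \langle1/g_a\rangle=1,\qquad (g_ag_a')(y+a\sin y)=-a\sin y .$$
For real $\vartheta,\psi$ put
$$u=g_a(\vartheta+\psi),\quad v=g_a(\vartheta),\quad u'=g_a'(\vartheta+\psi),\quad v'=g_a'(\vartheta),$$
$$s=\frac{d\,uv}{u+v},\qquad \beta=\frac{u'-v'}2+\frac{d-1}2\cdot\frac{u'v-uv'}{u+v}. \tag{2.2}$$

Let
$$\theta(x)=\varphi(x)+a(x)\sin\varphi(x),\qquad k(x)=\alpha-\tfrac12+A\cos(A\log x).$$
We describe a state with $B,R\ge16$ by
$$n=(B+R)/2,\qquad \vartheta=\theta(R),\qquad \psi=\theta(B)-\theta(R).$$
Each round increases $n$ by $d/2$. Unless an argument is displayed, $a,k,L,\omega$ are evaluated at $n$. Note that $1/n=o(\omega^2)$.

**Lemma 2.1.** *Fix $A$ and $K$. As $n\to\infty$, uniformly over states with $|\psi|\le L$,*
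$$\mathbb E_t\Delta\psi=s\omega^2\,(k\psi/L+\beta)+o(\omega^2),$$
$$\mathbb E_t(\Delta\psi)^2=s\omega^2(u+v)+o(\omega^2),\qquad \mathbb E_t\Delta\vartheta=s\omega+o(\omega).$$
*Moreover $|\Delta\psi|,|\Delta\vartheta|\le2d\omega$ for large $n$.*

*Proof.* We have $|\varphi(B)-\varphi(R)-\psi|\le1$, and $\omega$ is decreasing. Hence
$$|B-R|\le (L+1)/\omega(2n)=O(\sqrt{nL})=o(n). \tag{2.3}$$
So between $R$ and $B$, the functions $V$ and $\omega$ vary by factors $1+o(1)$, while $a$ and $k$ vary by $o(1)$. Since $W(x)=V(x)/g_{a(x)}(\theta(x))$, we get
$$q:=q(B,R)=\frac v{u+v}+o(1),\qquad dqu=s+o(1),\qquad d(1-q)v=s+o(1). \tag{2.4}$$

For $0\le j\le d$, Taylor's formula and $a(x+j)-a(x)=O(1/x)$ give
$$\theta(x+j)-\theta(x)=j\,\frac{\omega(x)V(x)}{W(x)}+\frac{j^2}2\,\omega(x)^2\,(g_{a(x)}g'_{a(x)})(\theta(x))+o(\omega(x)^2). \tag{2.5}$$
Let $\xi\sim\mathrm{Bin}(d,q)$ be the number of new black balls. By (2.5),
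$$\Delta\vartheta=\omega(d-\xi)v+o(\omega),\qquad \Delta\psi=\omega\big((u+v)\xi-dv\big)+o(\omega).$$
Together with (2.4), this proves every assertion except the first.

The linear terms of (2.5) contribute to $\mathbb E_t\Delta\psi$ exactly
$$d\,\frac{(\omega V)(B)-(\omega V)(R)}{W(B)+W(R)} .$$
Now $(\omega V)'(x)/\varphi'(x)=V(x)(k(x)+o(1))/x$. By Cauchy's mean value theorem, the difference in the numerator is
$$\frac{V(n)}n\,(k+o(1))(\psi+O(1))=V(n)\,\omega^2\,\big(k\psi/L+o(1)\big).$$
The denominator is $V(n)(1/u+1/v+o(1))$. So the linear terms contribute $s\omega^2k\psi/L+o(\omega^2)$.

Finally, $\mathbb E\xi^2=dq(1+(d-1)q)$, and similarly for $d-\xi$. By (2.4), the quadratic terms contribute
$$\frac{s\omega^2}2\Big[u'\Big(1+\frac{(d-1)v}{u+v}\Big)-v'\Big(1+\frac{(d-1)u}{u+v}\Big)\Big]+o(\omega^2)=s\omega^2\beta+o(\omega^2).\qquad\square$$

### 2.3. The effective response

The next lemma is where simultaneous drawing matters. For $d=1$, its proof would give $\mu\equiv1$.

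**Lemma 2.2.** *For $(a,z)\in[0,1/2]\times[-1,1]$ there are a number $\mu(a,z)$ and functions $P=P_{a,z}(\psi)$ and $Q=Q_{a,z}(\vartheta,\psi)$, all jointly smooth in their variables and parameters, with the following properties. The functions $P(\psi)-\psi$ and $Q$ are $2\pi$-periodic in $\vartheta$ and $\psi$, and*
$$s\Big[(z+\beta)P'+\frac{u+v}2P''+\partial_\vartheta Q\Big]=\frac d2\,\mu(a,z)\,z . \tag{2.6}$$
*Moreover $\mu(0,z)=1$, while $0<\mu(a,z)<1$ for $a>0$.*

*Proof.* Write $g=g_a$, and let $b(\psi)$ be the average of $\beta$ over $\vartheta$. Exchanging $(u,u')$ with $(v,v')$ changes the sign of $\beta$. Hence $b$ is odd and periodic, and therefore
$$U(\psi)=\frac1{\langle g\rangle}\int_0^\psi b(y)\,dy$$
is periodic. Differentiating (2.2) gives
$$b'(0)=\frac{d-1}2\Big\langle\frac{gg''-g'^2}{2g}\Big\rangle=-\frac{d-1}4\Big\langle\frac{g'^2}g\Big\rangle .$$
Thus $U$ is non-constant if $a>0$. If $a=0$, then $U\equiv0$.

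Let $\zeta=z/\langle g\rangle$. Define $P$ by $P(0)=0$ and
$$P'(\psi)=\frac1Z\int_0^{2\pi}e^{U(\psi-y)-U(\psi)-\zeta y}\,dy,\qquad Z=\int_0^{2\pi}e^{-\zeta y}\big\langle e^{U(\cdot-y)-U(\cdot)}\big\rangle\,dy .$$
Then $P'$ is periodic with mean $1$. Put
$$\mu=\frac1Z\int_0^{2\pi}e^{-\zeta y}\,dy .$$
By Jensen's inequality, $\mu\le1$, with equality exactly when $U$ is constant. Also,
$$P''+(U'+\zeta)P'=-\frac1Z\int_0^{2\pi}\partial_y\,e^{U(\psi-y)-U(\psi)-\zeta y}\,dy=\frac{1-e^{-2\pi\zeta}}Z=\mu\zeta .$$
Multiplying by $\langle g\rangle$ shows that $(z+\beta)P'+\frac{u+v}2P''$ has $\vartheta$-average $\mu z$. Since $d/(2s)=(1/u+1/v)/2$ has $\vartheta$-average $1$, the function
$$\frac d{2s}\,\mu z-(z+\beta)P'-\frac{u+v}2P''$$
has $\vartheta$-average zero. Let $Q$ be its primitive in $\vartheta$ that vanishes at $\vartheta=0$. Smoothness follows from the formulas. $\square$

### 2.4. A moving barrier

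Let $\mu_*(a)=\max_{|z|\le1}\mu(a,z)$. This continuous function equals $1$ at $a=0$, is smaller than $1$ elsewhere, and does not depend on $A$ or $K$.

The function $\nu(x)=\mu_*(a(x))\,k(x)$ is periodic in $\log x$. Its mean over a period in $\log x$ satisfies
$$\bar\nu\le\alpha-\frac12-\frac A{2\pi}\int_{-\pi/2}^{\pi/2}\Big(1-\mu_*\big(\tfrac12\cos y\big)\Big)\cos y\,dy .$$
**Fix $A$ so large that $\bar\nu<0$.**

Let $\gamma>0$ solve $x\gamma'(x)=(\nu(x)-\bar\nu)\gamma(x)$. Then $\gamma$ is $C^1$ and periodic in $\log x$. Multiply it by a constant so that $\gamma\le1$ and $|k|\gamma\le1$.

For every $x$ and every $|z|\le1$, we have $\mu(a(x),z)\,k(x)\le\nu(x)$. This is clear if $k(x)\ge0$. If $k(x)<0$, then $a(x)=0$ and equality holds. Consequently
$$\mu(a,k\gamma)\,k\gamma-n\gamma'\le\bar\nu\gamma\le-3\eta,\qquad \eta:=\tfrac13|\bar\nu|\min\gamma>0, \tag{2.7}$$
where all functions are evaluated at $n$.

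Our barrier is $\Gamma=\gamma L$. Define a function of the state by
$$X=P_{a,k\gamma}(\psi)+\omega\,Q_{a,k\gamma}(\vartheta,\psi)-\Gamma .$$
In one round, the parameters $(a,k\gamma)$ and the factor $\omega$ change by $O(1/n)$. Since $P(\psi)-\psi$ and $Q$ are smooth and periodic, these changes contribute $O(1/n)=o(\omega^2)$ to $\Delta X$. Also,
$$\Delta\Gamma=\tfrac d2\,\omega^2\,(n\gamma'+o(1)).$$
Expand $P$ to second order and $Q$ to first order. For $|\psi|\le\Gamma$, Lemma 2.1 and then (2.6) give
$$\begin{aligned}
\frac{\mathbb E_t\Delta X}{\omega^2}
&=s\Big[\Big(\frac{k\psi}L+\beta\Big)P'+\frac{u+v}2P''+\partial_\vartheta Q\Big]-\frac d2n\gamma'+o(1)\\
&=\frac d2\big(\mu(a,k\gamma)\,k\gamma-n\gamma'\big)-skP'\,\frac{\Gamma-\psi}L+o(1).
\end{aligned}$$
By (2.7), there is a constant $C$ such that, for all large $n$ and $|\psi|\le\Gamma$,
$$\mathbb E_t\Delta X\le\omega^2\Big(-2\eta+C\,\frac{\Gamma-\psi}L\Big),\qquad |\Delta X|\le C\omega . \tag{2.8}$$
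Enlarging $C$, we also have, for all large $n$ and every $\psi$,
$$|X-(\psi-\Gamma)|\le C. \tag{2.9}$$
The constants $C$ and $\eta$ do not depend on $K$. Only the meaning of "large $n$" does.

Put $\lambda=\eta/C^2$. **Fix $K$ so large that $\lambda\eta K^2/C\ge2$.** Since $e^y\le1+y+y^2$ for $|y|\le1$, (2.8) gives
$$\mathbb E_t\Delta e^{\lambda X}\le\lambda e^{\lambda X}\omega^2\Big(-\eta+C\,\frac{\Gamma-\psi}L\Big).$$
The bracket is at most $2C$. It is positive only if $\Gamma-\psi>\eta L/C$, and then (2.9) gives $e^{\lambda X}\le e^{\lambda C}(\log n)^{-2}$. So throughout the region $|\psi|\le\Gamma$,
$$\mathbb E_t\Delta e^{\lambda X}\le C'\,\frac{\log\log n}{n\log^2n}, \tag{2.10}$$
and the right-hand side is summable over rounds.

Start the urn from a state with $|B-R|\le1$ and $n=n_0$ large, so that $|\psi|\le1$. Let $\tau$ be the first time that $|\psi|>\Gamma$. If $\tau<\infty$ and $\psi_\tau>0$, then $X_\tau\ge-C$. By optional stopping and (2.10), with $n_t=n_0+dt/2$,
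$$e^{-\lambda C}\,\mathbb P(\tau<\infty,\ \psi_\tau>0)\le e^{\lambda(C+1-\Gamma(n_0))}+C'\sum_{t\ge0}\frac{\log\log n_t}{n_t\log^2n_t}.$$
This tends to $0$ as $n_0\to\infty$. Exchanging the colours gives the same bound for $\psi_\tau<0$. Hence $\mathbb P(\tau=\infty)\to1$.

From any initial composition, states with $|B-R|\le1$ and arbitrarily large $n$ are reached with positive probability. On $\{\tau=\infty\}$, (2.3) gives $B_t-R_t=O(\sqrt{t\log\log t})$. This proves Theorem 1(b). $\square$

## 3. Proof of Theorem 1(a)

**Lemma 3.1.** *Let $\xi_k$ be independent exponential variables of mean $1$. Let $c_k\ge0$ satisfy $0<\sigma^2=\sum c_k^2<\infty$, and put $Y=\sum c_k(\xi_k-1)$. Then $\mathbb P(Y>0)$ and $\mathbb P(Y<0)$ are at least $1/36$, and*
$$\mathbb P(Y>x\sigma)\ge2^{-36}e^{-18x^2}\qquad(x\ge0).$$

*Proof.* We have $\mathbb EY^4\le9\sigma^4$, so Hölder's inequality gives $\mathbb E|Y|\ge\sigma/3$. Thus $\mathbb EY^+=\mathbb EY^-\ge\sigma/6$, and Cauchy–Schwarz gives the first claim.

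Let $\mathbb Q$ make the $\xi_k$ independent exponentials with means $1+t_k$, where $t_k=xc_k/\sigma$. Its relative entropy with respect to $\mathbb P$ is
$$H=\sum_k\big(t_k-\log(1+t_k)\big)\le x^2/2.$$
Under $\mathbb Q$, the mean of $Y$ is $x\sigma$. So the event $E=\{Y>x\sigma\}$ has $\mathbb Q(E)\ge1/36$ by the first claim. Now apply the entropy inequality $\mathbb Q(E)\log(1/\mathbb P(E))\le H+\log2$. $\square$

Let $f_k^+$ and $f_k^-$ be the maximum and minimum of $1/W$ on $\{k-d+1,\dots,k\}$, and set
$$\delta_n=\sum_{k\ge n}(f_k^+-f_k^-).$$

**Proposition 3.2.** *Let $p=1$ and let $W$ be strong. Given integers $d\le n_1<n_2<\cdots$, put $I_i=[n_i,n_{i+1})$ and $\sigma_i^2=\sum_{k\in I_i}(f_k^-)^2$. If*
$$\sum_i\exp\big(-18\,\delta_{n_i}^2/\sigma_i^2\big)=\infty,$$
*then $\mathbb P(\mathcal M)=1$.*

*Proof.* We use Rubin's embedding with time delays, as in [Q]. Give each colour $c$ independent mean-one exponentials $\xi^c_k$, $k\ge0$. Balls are added one at a time in continuous time, and each group of $d$ consecutive balls forms a round.

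While colour $c$ has $k$ balls, it uses up $\xi_k^c$ at rate $W(k')$, where $k'$ is its count at the start of the current round. It gains a ball when $\xi^c_k$ is exhausted. By memorylessness, the counts at the ends of rounds have the law of the urn. Since $k-d<k'\le k$, a completed stay at a count $k\ge d$ lasts between $\xi^c_kf_k^-$ and $\xi^c_kf_k^+$.

Fix $n>\max(B_0,R_0,d)$, and call the first colour to reach $n$ balls the *leader*. Its identity is measurable with respect to $\mathcal H_n=\sigma(\xi^c_k:k<n,\ c\text{ either colour})$. Write $\xi_k$ for the leader's variables and $\xi_k'$ for those of the other colour.

On $\mathcal M^c$, both counts tend to infinity at the same instant. The leader reaches $n$ first, so
$$\sum_{k\ge n}\xi_k'f_k^-\le\sum_{k\ge n}\xi_kf_k^+ .$$
Therefore $\mathcal M$ occurs whenever
$$\sum_{k\ge n}(\xi_k'-1)f_k^--\sum_{k\ge n}(\xi_k-1)f_k^+>\delta_n . \tag{3.1}$$

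For large $i$, use the leader at level $n_i$ to define
$$E_i=\Big\{\sum_{k\in I_i}(\xi_k'-1)f_k^->\delta_{n_i},\quad \sum_{k\in I_i}(\xi_k-1)f_k^+<0\Big\}\in\mathcal H_{n_{i+1}} .$$
Lemma 3.1 and the hypothesis give $\sum_i\mathbb P(E_i\mid\mathcal H_{n_i})=\infty$. By (BC), infinitely many $E_i$ occur almost surely.

On $E_i$, inequality (3.1) holds with $n=n_i$ provided that, over $k\ge n_{i+1}$, the first sum is positive and the second is negative. Hence $\mathbb P(\mathcal M\mid\mathcal H_{n_{i+1}})\ge36^{-2}$ on $E_i$. Lévy's zero–one law gives $\mathbb P(\mathcal M)=1$. $\square$

*Proof of Theorem 1(a).* Put $\epsilon_k=\sqrt{\log\log k/k}$ and $G_n=\sum_{k\ge n}\epsilon_kf_k^-$ for $n\ge16$. The roughness hypothesis gives $f_k^+-f_k^-\le\epsilon_kf_k^-/15$ for large $k$. Thus $\delta_n\le G_n/15$ for large $n$.

Since $W$ is strong, $G_n\le n^{-1/3}$ for large $n$. The ratio of consecutive terms in the series defining $G_n$ tends to $1$, so $G_{n+1}/G_n\to1$.

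Let $n_i$ be the first $n$ with $G_n\le e^{-i}$. Then $G_{n_i}\sim e^{-i}$. So there is $i_0$ such that, for $i\ge i_0$, the $n_i$ increase strictly, $n_i\le\lceil e^{3i}\rceil$, and $G_{n_i}-G_{n_{i+1}}\ge G_{n_i}/2$. By Cauchy–Schwarz,
$$\frac{G_{n_i}^2}4\le\sigma_i^2\sum_{k\in I_i}\epsilon_k^2 .$$
Consequently,
$$\sum_{i_0\le i<J}\frac{\delta_{n_i}^2}{\sigma_i^2}\le\frac4{225}\sum_{16\le k<n_J}\frac{\log\log k}k\le\Big(\frac{12}{225}+o(1)\Big)J\log J .$$
By Jensen's inequality,
$$\sum_{i_0\le i<J}\exp\big(-18\,\delta_{n_i}^2/\sigma_i^2\big)\ge(J-i_0)\,J^{-216/225-o(1)}\longrightarrow\infty .$$
Proposition 3.2 applies. $\square$

## 4. Proof of Theorem 2

For $j\ge0$, let $\varepsilon_j=\varepsilon2^{-j-2}$ and choose an integer $k_j$ with $(1-4^{-d})^{k_j}\le\varepsilon_j$. Put
$$\ell_j=d(2k_j+1),\qquad N_0=0,\qquad N_{j+1}=N_j+\ell_j,\qquad I_j=[N_j,N_{j+1}).$$
Choose a positive non-decreasing sequence $w_j\ge\max_{n\in I_j}G(n)$, and let $Q_j=2\ell_j/\varepsilon_j$.

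For even $j$, call $n\in I_j$ *low* if $d$ divides $n$. For odd $j$, call it *low* if $d$ does not divide $n$. All other integers are *high*. For $n\in I_j$ set
$$W(n)=\begin{cases}w_j,& n\text{ low},\\ w_{j+1}Q_j^{\,n+1},& n\text{ high}.\end{cases}$$
Then $W\ge G$.

Say that *stage $j$ is reached* when both counts are low and lie in $[N_j,N_j+d)$. Stage $0$ is reached at time $0$. We show that from stage $j$, stage $j+1$ is reached with probability at least $1-2\varepsilon_j$.

For $2k_j$ rounds, both counts remain in $I_j$. Their sum is divisible by $d$, so they are both low or both high. Call a state *split* if the counts are high and distinct. Until a split occurs, the two weights are equal and all draws are fair.

From a low state, a suitable round makes both counts high. From two equal high counts, an all-black round produces a split. Each of these has probability at least $2^{-d}$. So a split occurs within $2k_j$ rounds with probability at least $1-\varepsilon_j$.

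From a split state, consider the following path. The leading colour receives all the balls until its count enters $I_{j+1}$. Its residue modulo $d$ is unchanged, so it then sits at a low integer of weight $w_{j+1}$. Next, the other colour receives all the balls until it too enters $I_{j+1}$. Stage $j+1$ is then reached.

This path has at most $2\ell_j$ draws. In each of them, the prescribed colour has at least $Q_j$ times the weight of the other. So the path is followed with probability at least $1-2\ell_j/Q_j=1-\varepsilon_j$.

All stages are therefore reached with probability at least $1-2\sum_j\varepsilon_j=1-\varepsilon$. On that event, both counts tend to infinity. $\square$

## 5. Proof of Theorem 3

Write $D^i_t=B^i_t-R^i_t$, and let
$$\Phi_t=2q(B_t,R_t)-1,\qquad \Phi^i_t=2q(B^i_t,R^i_t)-1.$$
Then
$$\mathbb E_t\Delta D^i_t=p\Phi_t+(1-p)\Phi^i_t . \tag{5.1}$$
The point of the proof is that pooled counts and individual counts cross the steps of $W$ at different times. Each crossing therefore amplifies the imbalance by a bounded factor, however high the step.

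Put $\rho=\max(p,1-p)<1$ and $A=8/(1-\rho)$. Choose $\Lambda\ge2d$ with $\Lambda^{2/3}\ge2A^2$. List the numbers $2N_j/d$ and $2N_j$, for all large $j$, as $T_1<T_2<\cdots$. Then
$$T_{k+1}\ge2T_k,\qquad T_{k+2}\ge\Lambda T_k .$$
Let $c$ be the largest initial urn size, and let $X_t=c+\max_i|D^i_t|$.

Fix a large $t_0$. With positive probability, $|D^i_{t_0}|\le1$ for all $i$. Given this, Azuma's inequality and a union bound show that, with positive probability, the martingale parts of all the $D^i_t-D^i_{t_0}$ have absolute value at most $t^{2/3}-c-1$ for every $t\ge t_0$. We work on this event.

Let $\tau$ be the first $t\ge t_0$ with $X_t>t/4$. Call $t\in[t_0,\tau)$ *$k$-active* if $|t-T_k|\le X_t$. Such a time lies in $[4T_k/5,\,4T_k/3]$, and these intervals are disjoint.

For large $b$ and $r$, we have $q(b,r)=1/2$ unless some $N_j$ lies between $b$ and $r$. In that case $|b+r-2N_j|\le|b-r|$. Therefore, before $\tau$:

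- $\Phi^i_t\ne0$ requires $|t-2N_j|\le X_t$ for some $j$;
- $\Phi_t\ne0$ requires $|t-2N_j/d|\le X_t$ for some $j$.

These cannot happen together. So the drift (5.1) has absolute value at most $\rho$ at active times, and vanishes at other times before $\tau$. Hence
$$X_t\le t^{2/3}+\rho\,\#\{\text{active times before }t\}\qquad(t_0\le t\le\tau). \tag{5.2}$$

Let $j_k$ be the number of $k$-active times, and let $J_k=j_1+\dots+j_k$. Suppose $j_k\ge1$, and put $x=2T_k^{2/3}+J_{k-1}$. By (5.2), the first $k$-active time is at least $T_k-x$, and the last is at most $T_k+x+\rho(j_k-1)$. Thus $(1-\rho)(j_k-1)\le2x$. It follows, also when $j_k=0$, that
$$J_k\le A\big(J_{k-1}+T_k^{2/3}\big).$$
Iterating and using $\Lambda^{2/3}\ge2A^2$,
$$J_k\le\sum_{i=0}^{k-1}A^{i+1}T_{k-i}^{2/3}\le4A^2T_k^{2/3}.$$
If a $k$-active time precedes $t$, then $T_k\le5t/4$. So (5.2) gives $X_t\le(1+5A^2)t^{2/3}$ for $t_0\le t\le\tau$. For large $t_0$ this forces $\tau=\infty$, and the theorem follows. $\square$

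## 6. Proof of Theorem 4

Keep the notation $D^i_t,\Phi_t,\Phi^i_t$. Set
$$s^i_t=\frac{D^i_t}{B^i_t+R^i_t},\qquad m_t=\frac{B_t-R_t}{B_t+R_t},$$
and let $\mathcal D=\{m_t\to1\}\cup\{m_t\to-1\}$ be the event of *domination*. By the martingale strong law, almost surely
$$D^i_t=\sum_{k<t}\big(p\Phi_k+(1-p)\Phi^i_k\big)+o(t). \tag{6.1}$$
By (1.2),
$$W(n)/n^\kappa\ \text{ is eventually increasing for every }\kappa<\alpha. \tag{6.2}$$

We first reduce monopoly to domination. We then show that two coupled copies that both avoid domination would separate faster than linearly, which is impossible.

### Step 1. Domination implies monopoly

For two urns, compare [Q, Proposition 1.1]. Suppose that $R_t=o(t)$ but $R_t\to\infty$. Fix $\kappa\in(1,\alpha)$. For large $t$, every urn has at least $t/2$ black balls, so
$$\mathbb E_t\Delta R_t\le d\,\frac{W(R_t)}{W(\lceil t/2\rceil)}\le d\,(2R_t/t)^\kappa . \tag{6.3}$$
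In particular, $\mathbb E_t\Delta R_t/(1+R_t)=o(1/t)$. Applying (BC) to $\Delta R_t/(1+R_t)$ gives $R_t=t^{o(1)}$. Then (6.3) is summable, so $R_t$ is bounded by (BC), a contradiction. By symmetry, $\mathcal D\subset\mathcal M$ almost surely.

### Step 2. Paths without domination when $\alpha=\infty$ and $p>1/2$

We claim that $m_t\to0$ almost surely on $\mathcal D^c$. Fix $0<\epsilon<2p-1$. By (6.2) and monotonicity, $\Phi_t\to1$ uniformly over states with $m_t\ge\epsilon/2$. At such states, every $D^i_t$ has drift at least $\epsilon$ for large $t$.

If $m_t\ge\epsilon$ at a sufficiently late time, then (6.1) and induction show that $m_t\ge\epsilon/2$ from then on. It follows that $\liminf s^i_t\ge\epsilon$ for every $i$. Hence every $\Phi^i_t$ tends to $1$, and $m_t\to1$. With the symmetric statement, this proves the claim.

Call $t$ *balanced* if $|\Phi_t|\le1/(2p)$. By monotonicity, a non-zero $\Phi_t$ has the sign of $B_t-R_t$. So $|B_t-R_t|$ has drift at least $d(p-1/2)$ at unbalanced times, and at least $-d$ at all times. On $\mathcal D^c$ we have $|B_t-R_t|=o(t)$. By the strong law, *the balanced times have positive lower density almost surely on $\mathcal D^c$*.

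### Step 3. Paths without domination when $\alpha<\infty$ and $p\ge1/2$

Let
$$h(x)=\frac{(1+x)^\alpha-(1-x)^\alpha}{(1+x)^\alpha+(1-x)^\alpha},\qquad -1\le x\le1.$$
Then $h'(\tanh y)=\alpha\cosh^2y/\cosh^2(\alpha y)$. So $h$ is odd, increasing, and strictly concave on $[0,1]$, with $h'(0)=\alpha$ and $h'(\pm1)=0$.

Let $b+r\to\infty$ and write $x=(b-r)/(b+r)$. By (1.2) and monotonicity, $2q(b,r)-1=h(x)+o(1)$ uniformly in $x$. Moreover, uniformly for $x$ in compact subsets of $(-1,1)$,
$$q(b+1,r-1)-q(b,r)=\frac{h'(x)+o(1)}{b+r}. \tag{6.4}$$
Indeed, this move increases $\log(q/(1-q))$ by $(\alpha+o(1))(1/b+1/r)$.

As in [Q], the vector $s_t=(s^i_t)_i$ is a stochastic approximation. It has steps $1/t$, bounded martingale noise, an $o(1)$ remainder, and gradient vector field
$$F_i(s)=-s_i+(1-p)h(s_i)+p\,h(\bar s),\qquad \bar s=\frac1d\sum_is_i .$$
We use the following standard result [B, Proposition 4.2, Remark 4.5, Theorem 5.7 and Proposition 6.4]: for such a bounded process, if the critical values of the potential have empty interior, then the limit set is almost surely a connected set of zeros of $F$. The hypothesis holds by Sard's theorem, because $F$ is smooth inside $[-1,1]^d$ and its only boundary zeros are $\pm\mathbf1=\pm(1,\dots,1)$.

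Let $E$ be the set of zeros other than $\pm\mathbf1$. We claim that
$$p\,h'(\bar s)>1\qquad\text{for every }s\in E\setminus\{0\}. \tag{6.5}$$
By symmetry, assume $\bar s\ge0$. Let $y=\min_is_i$. If $y\ge0$, then
$$y=(1-p)h(y)+ph(\bar s)\ge h(y)\ge y,$$
which forces $s\in\{0,\mathbf1\}$. So $y=-x<0$. Since $p\ge1/2$,
$$x=(1-p)h(x)-ph(\bar s)\le p\big(h(x)-h(\bar s)\big).$$
Thus $x>\bar s$, and strict concavity gives $x<ph'(\bar s)(x-\bar s)\le ph'(\bar s)x$. This proves (6.5).

Since $h'(\pm1)=0$, the zeros $\pm\mathbf1$ are isolated. So $E$ is compact and $m_*:=\max_{s\in E}|\bar s|<1$. Almost surely on $\mathcal D^c$, the vector $s_t$ approaches $E$. There are two cases:

1. If $E=\{0\}$, then $s_t\to0$ on $\mathcal D^c$.
2. If $E\ne\{0\}$, then $ph'(m_*)>1$, and $\limsup|m_t|\le m_*$ on $\mathcal D^c$.

### Step 4. Coupling

In the setting of Step 2 or Step 3, suppose that $\mathbb P(\mathcal D^c)>0$. In both settings there is a constant $c_0<1$ such that, almost surely on $\mathcal D^c$, $|\Phi_t|\le c_0$ infinitely often. By Lévy's zero–one law, there are states with $|\Phi|\le c_0$ from which $\mathcal D$ has arbitrarily small probability.

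From such a state, an all-red round and an all-black round each have probability at least $(p(1-c_0)/2)^d$. We may therefore choose the state so that $\mathcal D$ has probability less than $1/2$ from both resulting states.

Run a lower and an upper copy from these two states, using the same uniform variables for the draws. Since $W$ is non-decreasing, an urn of the upper copy receives a black ball whenever the corresponding urn of the lower copy does. The difference $Z_t$ between the total black counts is therefore non-decreasing, with $1\le Z_t=O(t)$ and $\Delta Z_t\le d$.

With positive probability, domination fails in both copies. We claim that, almost surely on this event,
$$\liminf_{t\to\infty}\frac1{\log t}\sum_{k<t}\frac{\mathbb E_k\Delta Z_k}{Z_k}>1, \tag{6.6}$$
where the sum starts when the coupling does.

Suppose first that $\alpha<\infty$. In case 1, apply (6.4) to both the pooled and the individual counts. This gives $\mathbb E_t\Delta Z_t=(\alpha+o(1))Z_t/t$. In case 2, the pooled counts alone give $\mathbb E_t\Delta Z_t\ge(ph'(m_*)-o(1))Z_t/t$. Both imply (6.6).

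Suppose now that $\alpha=\infty$. By Step 2, $Z_t=o(t)$, and the black count of the lower copy satisfies $B_t\sim dt/2$. Fix any $\kappa>0$. For large $t$, (6.2) shows that the pooled values of $\log(q/(1-q))$ in the two copies differ by at least $\kappa\log(1+Z_t/B_t)$. Hence, at all late balanced times of the lower copy,
$$\mathbb E_t\Delta Z_t\ge c\kappa Z_t/t,$$
where $c>0$ does not depend on $\kappa$. These times have positive lower density and $\kappa$ is arbitrary, so (6.6) holds.

By (BC), inequality (6.6) also holds with $\Delta Z_k$ in place of $\mathbb E_k\Delta Z_k$. Thus $Z_t\to\infty$ and $\log Z_t\sim\sum_{k<t}\Delta Z_k/Z_k$. It follows that $\liminf\log Z_t/\log t>1$, contradicting $Z_t=O(t)$.

Hence $\mathbb P(\mathcal D)=1$, and Step 1 gives $\mathbb P(\mathcal M)=1$.

### Step 5. The case $\alpha=\infty$ and $p<1/2$

Let $v=(2p-1,1,\dots,1)$. Its first coordinate is negative, and its mean is positive if $p>0$. By (5.1) and (6.2), the drift of $D_t=(D^i_t)_i$ is $v+o(1)$, uniformly while $D_t/t$ stays in a small fixed neighbourhood of $v$.

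With positive probability, $D_{t_0}=t_0v+O(1)$ at a given large time $t_0$. Given this, Azuma's inequality shows that, with positive probability, the martingale part of $D_t-D_{t_0}$ is bounded by $t^{2/3}$ for all $t\ge t_0$. By induction, $D_t/t$ then stays in that neighbourhood forever. Urn $1$ keeps a red majority and the other urns keep a black majority, so monopoly fails. $\square$
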